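\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\Jb}{\overline{J}}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}

\title[Depth and regularity of Orlik-Solomon algebras]{A direct approach to depth and regularity of Orlik-Solomon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"ampf and R\"omer computed the depth, complexity and regularity of the
Orlik-Solomon algebra of a matroid over the exterior algebra, and they
determined when the Orlik-Solomon ideal has a linear projective resolution.
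We give a short proof of these results which is valid over every field. It
rests on one explicit cycle, read off from the fundamental circuits of a basis,
and on one orthogonal projection. Apart from basic matroid theory, the only
result we quote is the Cartan resolution of the residue field.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $K$ be a field and let $E=K\langle e_1,\dots,e_n\rangle$ be the exterior
algebra on generators of degree $1$. For a subset $S$ of $[n]=\{1,\dots,n\}$ we
write $e_S$ for the product of the $e_i$, $i\in S$, in increasing order. Let
$\partial$ be the graded derivation of $E$ with $\partial e_i=1$ for all $i$.
A matroid $M$ on $[n]$ determines the \emph{Orlik-Solomon ideal}
$$
J=(\partial e_C : C \text{ is a circuit of } M)
$$
and the \emph{Orlik-Solomon algebra} $E/J$. If $M$ comes from a central
arrangement of complex hyperplanes, then $E/J$ is the cohomology ring of the
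complement of the arrangement \cite{OS}.

We are concerned with three invariants of a finitely generated graded
$E$-module $N\neq 0$. Write $\beta_{i,j}(N)=\dim_K\Tor_i^E(K,N)_j$ and
$\beta_i(N)=\sum_j\beta_{i,j}(N)$. The \emph{regularity} $\reg N$ is the largest
$j$ such that $\beta_{i,i+j}(N)\neq0$ for some $i$. If $m$ is the only such
$j$, then $N$ has an \emph{$m$-linear projective resolution}. The
\emph{complexity} $\cx N$ is the least integer $c\geq 0$ for which
$\beta_i(N)/i^{c-1}$ is bounded for $i\geq1$. As in \cite{AAH}, a linear form
$u\in E_1$ is \emph{$N$-regular} if $0:_Nu=uN$. A sequence $u_1,\dots,u_s$ of
linear forms is \emph{$N$-regular} if each $u_i$ is regular on
$N/(u_1,\dots,u_{i-1})N$ and $N/(u_1,\dots,u_s)N\neq0$. The length of a maximal
such sequence is $\depth N$.

The main results of K\"ampf and R\"omer \cite[Section 6]{KR} are the following,
where $K$ is assumed to be infinite. If $M$ is loopless of rank $l$ and has $k$
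components, then
$$
\depth E/J=k,\qquad \cx E/J=n-k,\qquad \reg E/J=l-k.
$$
Moreover, the ideal $J$ of a loopless matroid has a linear projective
resolution exactly if, after its coloops are deleted, the matroid is uniform or
a direct sum of matroids of rank one. In these cases they also compute the Betti
numbers of $J$. We reprove all of this, for an arbitrary field, in Theorems
\ref{invariants} and \ref{classification}.

For arrangements the depth and the classification go back to Eisenbud, Popescu
and Yuzvinsky \cite[Corollaries 2.3 and 3.6]{EPY}. Both \cite{EPY} and \cite{KR}
start from the theorem that $E/J$ has a linear injective resolution, which is
derived from a Gr\"obner degeneration and the shellability of the broken
circuit complex \cite{Bj}. The proof in \cite{KR} then uses generic initial
ideals, the Betti numbers of stable ideals, Crapo's theorem on the
beta-invariant \cite{Cr} and an analysis of the linear relations of $J$. Le and
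R\"omer \cite[Section 3]{LR} found a more direct argument for the analogous
classification of broken circuit ideals of simple matroids. It relies on
shellability and on an extremal theorem for $f$-vectors. We need none of these
tools, and not even the nbc-basis of $E/J$. The general results on $E$-modules
in \cite[Sections 3--5]{KR} are neither used nor reproved here.

After fixing notation in Section \ref{prelim}, we show in Section \ref{modules}
that all three invariants of a module are known as soon as multiplication by
the generic linear form fails to be surjective in the top degree. In Section
\ref{reduced} we verify this condition for the quotient of $E/J$ by one
variable from each component (Proposition \ref{key}). For this we write down a
product $z\notin J$ of $l-k$ linear forms with $\partial z=0$, and we project it
orthogonally away from the ideal. Section \ref{main} contains the two theorems.
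The classification turns out to be a numerical consequence of the formula for
the regularity. Section \ref{examples} illustrates the construction.

The statement of Proposition \ref{key} is not new. It can be deduced from
\cite{EPY}, or by combining Crapo's theorem with Yuzvinsky's computation
\cite{Yu} of the cohomology of $E/J$ with respect to a generic linear form. Our
contribution is a direct proof, which involves no vanishing theorem and no
Euler characteristic. Its ingredients have the following sources. Lemma
\ref{splitting} is the deconing of \cite[Proposition 1.3]{EPY}, applied to each
component, and Lemma \ref{criterion} is an elementary case of the
Bernstein-Gel'fand-Gel'fand correspondence. The element $z$ is modelled on an
ear decomposition; for explicit cycles in matroid complexes compare
\cite{Bj,Zi}. The homomorphism which detects $z$ is the one attached to a flag
of flats; see \cite{DY} and \cite[Section 2.2]{DU}. Our bilinear form is dual to
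the contravariant form of Schechtman and Varchenko \cite{SV} (see also
\cite{FV}), and the projection is the basic step of combinatorial Hodge theory
\cite{Ec}, which was studied for matroid complexes in \cite{KRS}. Anisotropy
over a field of rational functions replaces positivity, as it does in the work
of Papadakis and Petrotou \cite{PP}.

\section{Preliminaries}
\label{prelim}

The Leibniz rule gives, for $s\in S\subseteq[n]$,
\begin{equation}
\label{product}
\partial e_S=\pm\prod_{i\in S\setminus\{s\}}(e_i-e_s)
\qquad\text{and}\qquad
e_S=\pm e_s\,\partial e_S .
\end{equation}
Since $\partial^2=0$, we also have $\partial J\subseteq J$.

Our reference for matroids is \cite{Ox}. We denote the rank function by $r$ and
the closure operator by $\cl$. Two distinct elements belong to the same
\emph{component} if some circuit contains both, and a matroid is the direct sum
of its components. The uniform matroid of rank $m$ on $n$ elements is $U_{m,n}$.

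Let $B$ be a basis of a loopless matroid $M$. For $x\in B$ put $B_x=\{x\}$. For
$x\notin B$ let $B_x\subseteq B$ be the set for which $B_x\cup\{x\}$ is the
unique circuit in $B\cup\{x\}$. Then $B_x\neq\emptyset$, and for $X\subseteq B$
we have
\begin{equation}
\label{closure}
x\in\cl(X)\iff B_x\subseteq X.
\end{equation}
The following fact is standard.

\begin{lem}
\label{crossing}
If $X\subsetneq B$ meets every component of $M$, then some $B_x$ meets both $X$
and $B\setminus X$.
\end{lem}
\begin{proof}
Otherwise $[n]$ is the disjoint union of $F=\cl(X)$ and
$F'=\cl(B\setminus X)$ by (\ref{closure}). The component of an element of $F'$
meets $F$, so there is a circuit $C$ meeting both $F$ and $F'$. Extend the
independent sets $C\cap F$ and $C\cap F'$ to bases of $F$ and $F'$. Their union
spans $M$ and has $|B|$ elements. Thus it is a basis containing $C$, which is
absurd.
\end{proof}

Next we recall how Betti numbers are computed from the Cartan resolution of $K$.
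Let $\Gamma_i$ be the $K$-vector space with basis $\xi^{(a)}$, where $a\in\N^n$
and $|a|=i$. Let $\varepsilon_1,\dots,\varepsilon_n$ be the unit vectors of
$\N^n$.

\begin{prop}\cite[Theorem 2.2]{AHH}
\label{cartan}
For a finitely generated graded $E$-module $N$, the space
$\Tor_i^E(K,N)_{i+j}$ is the homology of
$$
\Gamma_{i+1}\otimes N_{j-1}\stackrel{\delta}{\longrightarrow}
\Gamma_{i}\otimes N_{j}\stackrel{\delta}{\longrightarrow}
\Gamma_{i-1}\otimes N_{j+1},
$$
where
$\delta(\xi^{(a)}\otimes y)=\sum_{p:\,a_p>0}\xi^{(a-\varepsilon_p)}\otimes e_py$.
\end{prop}

\section{The top degree of a graded $E$-module}
\label{modules}

Let $P=K[t_1,\dots,t_n]$ and let $L$ be its field of fractions. The
\emph{generic linear form} of $E$ is $v=\sum_p t_pe_p\in L\otimes_KE$.

\begin{lem}
\label{criterion}
Let $N$ be a finitely generated graded $E$-module with $N_j=0$ for $j>d$.
Assume that $v\colon L\otimes_KN_{d-1}\to L\otimes_KN_d$ is not surjective. Then
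$\reg N=d$, $\cx N=n$, and no linear form is $N$-regular.
\end{lem}
\begin{proof}
A regular linear form $u$ would satisfy $N_d=uN_{d-1}$, because $uN_d=0$. But
the matrix of $u\colon N_{d-1}\to N_d$ is a specialization of the matrix of $v$,
and specialization cannot raise the rank. So there is no such $u$.

Proposition \ref{cartan} yields
$\beta_{i,i+j}(N)\leq\dim_KP_i\cdot\dim_KN_j$. Hence $\reg N\leq d$ and
$\cx N\leq n$. For $j=d$ it shows that $\beta_{i,i+d}(N)$ is the dimension of
the space of linear functionals $\lambda$ on $\Gamma_i\otimes N_d$ which vanish
on the image of $\delta$. We identify $\lambda$ with the $K$-linear map
$\varphi\colon N_d\to P_i$, $y\mapsto\sum_a\lambda(\xi^{(a)}\otimes y)t^a$. Then
$\lambda(\delta(\xi^{(b)}\otimes y))$ is the coefficient of $t^b$ in
$\sum_pt_p\varphi(e_py)$, so the condition on $\lambda$ reads
\begin{equation}
\label{functional}
\sum_{p}t_p\,\varphi(e_py)=0\quad\text{for all } y\in N_{d-1}.
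\end{equation}
By assumption (\ref{functional}) has a non-zero solution
$\varphi\colon N_d\to L$. Clearing denominators and taking a homogeneous part,
we obtain a non-zero solution with values in some $P_c$. Its multiples by
elements of $P_i$ are solutions as well. Therefore
$$
\beta_{c+i,\,c+i+d}(N)\geq\dim_KP_i\quad\text{for all } i\geq0,
$$
and this gives $\reg N\geq d$ and $\cx N\geq n$.
\end{proof}

\section{Reduced Orlik-Solomon algebras}
\label{reduced}

Throughout this section $M$ is a loopless matroid on $[n]$ of rank $l$ with $k$
components, and $d=l-k$. Choose a set $R$ consisting of one element from each
component. A circuit has at least two elements and at most one of them lies in
$R$, so $R$ is independent. Put
$$
W=[n]\setminus R,\qquad \Eb=K\langle e_i:i\in W\rangle\subseteq E .
$$
Let $\pi\colon E\to\Eb$ be the algebra homomorphism which fixes $\Eb$ and sends
$e_i$ to $0$ for $i\in R$. We set $\Jb=\pi(J)$ and $A=\Eb/\Jb$.

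\begin{lem}
\label{splitting}
There is a graded automorphism $\sigma$ of $E$ with $\sigma(\Jb E)=J$. In
particular, the graded Betti numbers of $J$ and $E/J$ over $E$ are those of
$\Jb$ and $A$ over $\Eb$.
\end{lem}
\begin{proof}
Let $\sigma(e_i)=e_i$ for $i\in R$. For $i\in W$ let $\sigma(e_i)=e_i-e_{i'}$,
where $i'\in R$ lies in the component of $i$. Then $\sigma\pi$ is the identity on
$\sigma(\Eb)$. By (\ref{product}) this subalgebra contains $\partial e_C$ for
every circuit $C$. Hence $\sigma$ takes the generators $\pi(\partial e_C)$ of
$\Jb E$ to the generators $\partial e_C$ of $J$. The last claim holds because
$E$ is free over $\Eb$, so that $E\otimes_{\Eb}-$ preserves minimal graded free
resolutions.
\end{proof}

Let $V\subseteq\Eb$ be the span of the monomials $e_S$, $S\subseteq W$, for
which $S\cup R$ is independent. Let $V'$ be the span of the remaining monomials
of $\Eb$. Note that $\partial V\subseteq V$.

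\begin{lem}
\label{decomposition}
We have $\Jb=V'\oplus(V\cap J)$. In particular, $A_j=0$ for $j>d$.
\end{lem}
\begin{proof}
For a circuit $C$, the element $\pi(\partial e_C)$ equals $\pm e_{C\setminus R}$
if $C$ meets $R$, and $\partial e_C$ if it does not. In both cases
$e_{C\setminus R}\in\Jb$ by (\ref{product}). Thus $V'\subseteq\Jb$. Also
$V\cap J\subseteq\Jb$, since $\pi$ fixes $V$.

Conversely, $\Jb$ is spanned by the products $e_F\,\pi(\partial e_C)$ with
$F\subseteq W$ and $C$ a circuit. If $C$ meets $R\cup F$, such a product is $0$
or $\pm e_{(F\cup C)\setminus R}$, and it lies in $V'$. Otherwise it lies in
$J$, and its monomials are the $e_{(F\cup C)\setminus\{y\}}$ with $y\in C$. The
sets $(R\cup F\cup C)\setminus\{y\}$ all have the same size and the same
closure, so either all or none of them are independent. Hence the product lies
in $V\cap J$ or in $V'$.

The last claim follows because $V_j=0$ for $j>d$.
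\end{proof}

Now we use that $R$ meets every component.

\begin{lem}
\label{cycle}
There exists $z\in V_d$ with $\partial z=0$ and $z\notin J$.
\end{lem}
\begin{proof}
Extend $R$ to a basis $B$. Repeated application of Lemma \ref{crossing} gives a
chain
$$
R=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_q=B
$$
and elements $x_1,\dots,x_q\notin B$ such that $B_{x_j}$ meets $X_{j-1}$ and
$X_j=X_{j-1}\cup B_{x_j}$. Let
$D_j=(X_j\setminus X_{j-1})\cup\{x_j\}\subseteq W$ and
$$
z=\partial e_{D_1}\cdots\partial e_{D_q}
=\pm\prod_{j=1}^q\ \prod_{b\in X_j\setminus X_{j-1}}(e_b-e_{x_j}).
$$
(For $q=0$ this means $z=1$.) Then $z$ has degree $|B\setminus R|=d$, and
$\partial z=0$.

First we show $z\in V$. A monomial of $z$ has the form $e_S$ with
$S=\bigcup_j(D_j\setminus\{y_j\})$ and $y_j\in D_j$. The circuit
$B_{x_j}\cup\{x_j\}$ contains $y_j$ and is contained in $X_{j-1}\cup D_j$. So
$X_{j-1}\subseteq\cl(S\cup R)$ implies $y_j\in\cl(S\cup R)$ and hence
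$X_j\subseteq\cl(S\cup R)$. By induction $S\cup R$ spans $M$. It has $l$
elements and is therefore independent.

It remains to show $z\notin J$. Order $B$ linearly so that every $X_j$ is an
initial segment, and let $p(x)=\min B_x$ for $x\in[n]$. Let $\rho$ be the algebra
endomorphism of $E$ with $\rho(e_x)=e_{p(x)}$. On a circuit $C$ the least value
of $p$ is attained at least twice. Indeed, if it were attained only at $x$, then
by (\ref{closure}) the closure of $\{b\in B:b>p(x)\}$ would contain
$C\setminus\{x\}$ but not $x$. Thus $\rho(\partial e_C)=0$ by (\ref{product}),
and so $\rho(J)=0$. On the other hand, $\rho(z)$ is up to sign the product of
the linear forms $e_b-e_{p(x_j)}$ with $b\in X_j\setminus X_{j-1}$. Here
$p(x_j)\in X_{j-1}$, so $p(x_j)<b$. These forms are therefore linearly
independent, and $\rho(z)\neq0$.
\end{proof}

\begin{prop}
\label{key}
Let $L=K(t_i:i\in W)$ and $v=\sum_{i\in W}t_ie_i$. Then the map
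$v\colon L\otimes_KA_{d-1}\to L\otimes_KA_d$ is not surjective.
\end{prop}
\begin{proof}
The preceding lemmas hold over every field, and in this proof we take all
spaces with coefficients in $L$. Write $t_S=\prod_{i\in S}t_i$. Consider the
symmetric bilinear form on $\Eb$ for which distinct monomials are orthogonal and
$\langle e_S,e_S\rangle=1/t_S$. It has two properties:
\begin{enumerate}
\item[(a)] $\langle va,b\rangle=\langle a,\partial b\rangle$ for all
$a,b\in\Eb$;
\item[(b)] $\langle a,a\rangle\neq0$ for all $a\neq0$.
\end{enumerate}
In (a) we may take $a=e_S$ and $b$ a monomial. Both sides vanish unless
$b=\pm e_ie_S$ for some $i\notin S$, and for $b=e_ie_S$ both equal $1/t_S$. In
(b) we may assume that $a=\sum_Sc_Se_S$ with polynomials $c_S$. Then
$t_W\langle a,a\rangle=\sum_Sc_S^2\,t_{W\setminus S}$. The lexicographically
leading monomial of a non-zero summand has odd exponents exactly at the indices
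in $W\setminus S$. So these leading monomials are distinct, and the largest one
does not cancel.

By (b) the form is non-degenerate on every subspace. Hence we can write the
element of Lemma \ref{cycle} as
$$
z=w+h\quad\text{with } w\in(V\cap J)_d,\quad h\in V_d,\quad h\perp V\cap J .
$$
Since $z\notin J$, we have $h\neq0$. Since $V\perp V'$, Lemma
\ref{decomposition} gives $h\perp\Jb$. As $v\Jb\subseteq\Jb$, it follows from
(a) that $\partial h\perp\Jb$. But
$$
\partial h=-\partial w\in V\cap J\subseteq\Jb,
$$
because $V$ and $J$ are closed under $\partial$. Thus $\partial h=0$ by (b), and
(a) shows that $h\perp v\Eb$. Consequently $\langle\,\cdot\,,h\rangle$ is a
non-zero linear functional on $\Eb_d$ which vanishes on $\Jb_d+v\Eb_{d-1}$.
\end{proof}

\section{Orlik-Solomon algebras}
\label{main}

We can now prove the results of K\"ampf and R\"omer. The field $K$ is arbitrary,
and for a loopless matroid we keep the notation of Section \ref{reduced}.

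\begin{thm}
\label{invariants}
Let $M$ be a loopless matroid on $[n]$ of rank $l$ with $k$ components. Then
every maximal $E/J$-regular sequence has length $k$, and
$$
\depth E/J=k,\qquad \cx E/J=n-k,\qquad \reg E/J=l-k .
$$
\end{thm}
\begin{proof}
By Lemma \ref{decomposition} and Proposition \ref{key} we may apply Lemma
\ref{criterion} to the module $A$ over $\Eb$, an exterior algebra in $n-k$
variables. Thus $\reg A=l-k$, $\cx A=n-k$, and no element of $\Eb_1$ is
$A$-regular. Lemma \ref{splitting} gives the formulas for $\reg E/J$ and
$\cx E/J$.

For the depth we may replace $J$ by $\Jb E$, by the same lemma. Let
$u_1,\dots,u_s\in E_1$ be linearly independent modulo $\Eb_1$. Extend them to a
basis $u_1,\dots,u_k$ of a complement of $\Eb_1$ in $E_1$. Then
$$
E/\big(\Jb E+(u_1,\dots,u_s)\big)\cong A\otimes_KK\langle u_{s+1},\dots,u_k\rangle\neq0 .
$$
A linear form outside $\Eb_1+Ku_1+\dots+Ku_s$ can be chosen as $u_{s+1}$, so it
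is regular on this module. A linear form inside this subspace acts as an element
of $\Eb_1$ on a direct sum of shifted copies of $A$, so it is not regular. By
induction, the regular sequences are exactly the sequences which are linearly
independent modulo $\Eb_1$. The maximal ones have length $k$.
\end{proof}

The ideal $J$ is zero only for $M=U_{n,n}$. Its resolution is then trivially
linear, and \cite{KR} counts this as the instance $f=n-m$ of (iii) below. We
leave this case aside.

\begin{thm}
\label{classification}
Let $M$ be a matroid on $[n]$ with $J\neq0$. Then $J$ has an $m$-linear
projective resolution if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $m=0$ and $M$ has a loop.
\item[(ii)] $m=1$ and $M\cong U_{1,n_1}\oplus\dots\oplus U_{1,n_s}\oplus U_{f,f}$
with $s\geq1$, $f\geq0$ and all $n_i\geq2$.
\item[(iii)] $m\geq2$ and $M\cong U_{m,n-f}\oplus U_{f,f}$ with $0\leq f<n-m$.
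\end{enumerate}
In case {\rm(ii)} the matroid has $k=s+f$ components, and in case {\rm(iii)} it
has $k=f+1$. In both cases
$$
\beta_i(J)=\binom{n-k+i}{m+i}\binom{m+i-1}{i}\quad\text{for all } i\geq0 .
$$
\end{thm}
\begin{proof}
If $M$ has a loop, then $J=E$, whose resolution is $m$-linear just for $m=0$.
So let $M$ be loopless, and let $g+1\geq2$ be the least size of a circuit. Then
$g$ is the initial degree of $J$. Hence $J$ has an $m$-linear resolution if and
only if $m=g=\reg J$. By Theorem \ref{invariants} we have
$\reg J=\reg E/J+1=l-k+1$, so the equation $g=\reg J$ becomes
\begin{equation}
\label{count}
g-1=\sum_T\big(r(T)-1\big),
\end{equation}
where $T$ runs through the components of $M$.

A component with one element is a copy of $U_{1,1}$ and contributes $0$ to this
sum. Any other component contains a circuit and contributes at least $g-1$. For
$g=1$, equation (\ref{count}) says that all components have rank one, which is
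(ii). For $g\geq2$ it says that exactly one component has more than one element,
and that its rank is $g$. All $g$-element subsets of this component are
independent, so it is uniform, which is (iii). Conversely, the matroids in (ii)
and (iii) satisfy $g=m$ and (\ref{count}).

Finally we compute the Betti numbers. In (ii) and (iii) the ideal $\Jb$ has no
non-zero element of degree less than $m$, and it contains $\Eb_j$ for all
$j>d=m-1$. With $\nu=n-k$, its Hilbert series is thus
$H(\tau)=\sum_{j\geq m}\binom{\nu}{j}\tau^j$. By Lemma \ref{splitting} its
resolution over $\Eb$ is $m$-linear with ranks $\beta_i(J)$, whence
$$
\sum_{i\geq0}(-1)^i\beta_i(J)\,\tau^{m+i}=\frac{H(\tau)}{(1+\tau)^{\nu}} .
$$
The expression $(1+\tau)H'(\tau)-\nu H(\tau)$ telescopes to
$m\binom{\nu}{m}\tau^{m-1}$. So the right hand side has the derivative
$m\binom{\nu}{m}\tau^{m-1}(1+\tau)^{-\nu-1}$. Comparing coefficients we get
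$$
\beta_i(J)=\frac{m}{m+i}\binom{\nu}{m}\binom{\nu+i}{i}
=\binom{\nu+i}{m+i}\binom{m+i-1}{i}. \qedhere
$$
\end{proof}

\begin{rem}
The space $\sigma(\Eb_1)$ consists of the linear forms whose coefficients sum to
zero on every component. So the proof of Theorem \ref{invariants} describes all
regular sequences on $E/J$: the vectors in $K^k$ formed by their componentwise
sums of coefficients have to be linearly independent.
\end{rem}

\section{Examples}
\label{examples}

We work out the elements $z$ and $h$ of Section \ref{reduced} for two connected
matroids, with $R=\{1\}$ in both cases.

\begin{ex}
Let $M=U_{m,n}$ with $2\leq m<n$. With $B=\{1,\dots,m\}$ and $x_1=m+1$ the chain
in Lemma \ref{cycle} has a single step, and $z=\partial e_{\{2,\dots,m+1\}}$.
Here $V\cap J=0$, so $h=z$.
\end{ex}

\begin{ex}
Let $M$ be the matroid of rank $3$ on $[5]$ with the circuits $\{1,2,3\}$,
$\{3,4,5\}$ and $\{1,2,4,5\}$. For $B=\{1,3,4\}$ we have $B_2=\{1,3\}$ and
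$B_5=\{3,4\}$. Thus $x_1=2$, $x_2=5$ and
$$
z=(e_3-e_2)(e_5-e_4),\qquad \rho(z)=(e_3-e_1)(e_3-e_4)\neq0 .
$$
The space $(V\cap J)_2$ is spanned by $\partial e_{\{3,4,5\}}$, and the
projection gives
$$
h=z+\frac{t_4+t_5}{t_3+t_4+t_5}\,\partial e_{\{3,4,5\}} .
$$
By Theorem \ref{invariants} the algebra $E/J$ has depth $1$, complexity $4$ and
regularity $2$. The ideal $J$ has initial degree $2$ and regularity $3$, so its
resolution is not linear.
\end{ex}

\end{document}
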